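\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\title{Infinitely Divisible Multivariate Lognormal Distributions\\ and Max-infinitely Divisible Gaussian Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
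\maketitle

\begin{abstract}
Thorin proved in 1977 that the lognormal distribution is infinitely divisible. We determine the dimensions to which this extends. A non-singular lognormal vector that does not split into independent subvectors can be infinitely divisible in dimensions one, two and three, and in no other dimension.

The same method gives a complete characterisation of the max-infinitely divisible Gaussian distributions. In the non-singular case they are exactly those whose inverse covariance matrix has non-positive off-diagonal entries and is, up to a permutation, block diagonal with blocks of size at most three. As a further consequence, the exponential of a mean square continuous Gaussian process on a connected set is infinitely divisible only in the trivial case.

\medskip\noindent
\emph{Keywords:} infinite divisibility; lognormal distribution; max-infinite divisibility; multivariate Gamma distribution; $M$-matrix.

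\noindent\emph{AMS subject classification:} 60E07; 60G15; 60G70.
\end{abstract}

\section{Introduction}

The lognormal distribution has no tractable Laplace transform, and Thorin \cite{Th77} proved its infinite divisibility by showing that it is a limit of convolutions of Gamma distributions. The resulting class of Generalised Gamma Convolutions (GGC) is now well understood in one dimension; see \cite{Bo92}, \cite{Bo15} and the recent work \cite{Sj26}, \cite{WY26} on Bondesson's power conjecture.

Multivariate GGC have been studied in \cite{BMS06}, \cite{Bo09} and \cite{La21}. P\'erez-Abreu and Stelzer \cite{PAS12} developed the theory on cones, starting from multivariate Gamma distributions that are specified by the directions carrying their L\'evy measure. These works do not decide whether a lognormal \emph{vector} $e^{G}=(e^{G_1},\dots,e^{G_d})$, with $G$ Gaussian, is infinitely divisible. One difficulty is that the usual one-dimensional tool, hyperbolic complete monotonicity, is not preserved by the Laplace transform in several variables \cite{Sj15}.

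The analogous question for the vector of squares of a centred Gaussian vector was answered by Griffiths \cite{Gr84} and Bapat \cite{Ba89}; see also \cite{EK06} and \cite{MR09}. The condition there is that the inverse covariance matrix be an $M$-matrix, up to sign changes, and the dimension is not restricted. A third question of this kind concerns maxima in place of sums. Max-infinite divisibility was introduced by Balkema and Resnick \cite{BR77}, and a bivariate Gaussian distribution has this property if and only if its correlation is non-negative; see \cite{Re87} and \cite{Jo97}. We know of no earlier characterisation for $d\ge3$.

In this paper we show that for exponentials and for maxima the $M$-matrix condition is again necessary, but that no more than three coordinates can be linked by dependence. For maxima these two conditions are also sufficient. For exponentials they are sufficient when the covariance matrix is multiplied by a large constant, provided that no partial correlation within a block vanishes. In particular, dimension three is attained.

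We use products of Gamma distributions on the cone as reference distributions; these are special cases of the multivariate Gamma distributions of \cite{PAS12}. An exponentially tilted lognormal distribution is a reweighted multivariate Gamma distribution whose L\'evy measure sits on the coordinate axes. This Gamma part disappears from the mixed derivatives of the logarithm of the Laplace transform. What is left describes the L\'evy measure away from the axes, and it can be computed when some of the shape parameters are large.

The paper is arranged as follows. Section 2 fixes the notation and places the two problems in a single family. Section 3 introduces the Gamma factorisation and derives the necessary conditions (Theorem \ref{th:nec}). Section 4 characterises the max-infinitely divisible Gaussian distributions (Theorem \ref{th:max}). Section 5 constructs the L\'evy density of a trivariate lognormal distribution with large variances and proves that it is non-negative, which gives our main result, Theorem \ref{th:logn}. Singular covariance matrices, processes and examples are treated in Section 6. For blocks of size at most three we do not determine the exact range of variances, and we do not decide the lognormal case of a trivariate Markov chain; see Remark \ref{rem:open}.

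\section{Preliminaries}

For infinitely divisible distributions in general we refer to \cite{Sa99}.

\subsection{Two kinds of infinite divisibility}

A distribution on $\R_+^d$ with Laplace transform $L$ is infinitely divisible if and only if each function $-\partial_j\ln L$ is completely monotone on $(0,\infty)^d$, that is, the Laplace transform of a positive measure on $\R_+^d$. This is the differentiated form of the L\'evy--Khintchine representation on the cone $\R^d_+$.

A distribution function $F$ on $\R^d$ is \emph{max-infinitely divisible} if $F^{1/n}$ is a distribution function for every $n\ge1$. Write $\partial_I=\prod_{i\in I}\partial_i$. If $F$ is smooth and positive, then $\partial_IF^t=F^t\sum_\pi t^{|\pi|}\prod_{B\in\pi}\partial_B\ln F$, where $\pi$ runs over the partitions of $I$. Hence such an $F$ is max-infinitely divisible if and only if
\begin{equation}\label{eq:max}
\partial_I\ln F\ge0\quad\text{for all }I\subseteq\{1,\dots,d\}\text{ with }|I|\ge2 .
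\end{equation}

Both properties are preserved by taking marginals, products of distributions and weak limits. The mean of $G$ affects neither of our questions, so $G$ is always centred.

\subsection{Notation}

Until Section 6, $G$ has a positive definite covariance matrix $\Sigma$ and density $\varphi$, and $P=\Sigma^{-1}$. The \emph{graph of $P$} has an edge between $i\ne j$ when $P_{ij}\ne0$. Its connected components give the finest splitting of $G$ into independent subvectors. We call $G$ and $e^G$ \emph{irreducible} if the graph is connected.

\begin{definition}
The positive definite matrix $P$ is \emph{admissible} if $P_{ij}\le0$ for all $i\ne j$ and every component of its graph has at most three vertices.
\end{definition}

Put $\theta_\eps(y)=\exp(-e^{y/\eps})$ for $\eps>0$, $\theta_0=1_{(-\infty,0]}$, and
\begin{equation}\label{eq:F}
F_\eps(x)=\E\prod_{j=1}^d\theta_\eps(G_j-x_j)=\int_{\R^d}\varphi(x+y)\prod_{j=1}^d\theta_\eps(y_j)\,\dd y .
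\end{equation}
Thus $F_0$ is the distribution function of $G$. For $\eps>0$ the Laplace transform of $e^{G/\eps}$ is $L_\eps(s)=F_\eps(-\eps\ln s)$. Here and below, scalar functions and inequalities act on vectors coordinatewise. Since $\partial/\partial x_j=-(s_j/\eps)\,\partial/\partial s_j$,
\begin{equation}\label{eq:imply}
e^{G/\eps}\text{ infinitely divisible}\quad\Longrightarrow\quad F_\eps\text{ satisfies \eqref{eq:max}.}
\end{equation}

The letters $c,C$ denote positive constants which depend only on $P$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. We fix $\delta\in(0,1]$ such that $u^\top Pu\le1$ whenever $\max_j|u_j|\le\delta$, and let
\[
\mathcal T=\{z\in\mathbb C^d:\max_j|\im z_j|\le\delta\}.
\]

\subsection{Gaussian integrals}

We use the following standard facts.
\begin{itemize}
\item Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see \cite{BL76}).
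\item If a probability measure $\mu$ is a log-concave reweighting of a Gaussian measure with covariance at most $\Sigma$, then $\operatorname{Var}_\mu f\le\int\nabla f^\top\Sigma\nabla f\,\dd\mu$ (the Brascamp--Lieb inequality \cite{BL76}).
\item The $k$-th absolute central moment of a log-concave distribution on $\R$ is at most a constant, depending only on $k$, times the $k$-th power of its standard deviation.
\item The inequality $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, called MTP$_2$, is preserved by integrating out variables \cite{KR80}. For smooth positive $f$ it means that $\partial_i\partial_j\ln f\ge0$ for $i\neq j$.
\end{itemize}

Consider functions of the form
\begin{equation}\label{eq:H}
H(x)=\int\varphi(x+y)\,\omega_1(\dd y_1)\cdots\omega_d(\dd y_d),
\end{equation}
where each $\omega_j$ is the unit mass at $0$, Lebesgue measure, or $\theta_\eps(y)\dd y$. They are entire. For real $x$, let $\mu_x$ be the probability measure in $y$ obtained by normalising the integrand. It is log-concave and $\Cov\mu_x\le\Sigma$. Differentiation gives
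\begin{equation}\label{eq:der}
\nabla\ln H(x)=-P\Big(x+\int y\,\mu_x(\dd y)\Big),\qquad \nabla^2\ln H(x)=-P+P(\Cov\mu_x)P .
\end{equation}
The higher derivatives of $\ln H$ are the cumulants of $-Py$ under $\mu_x$.

\begin{lemma}\label{le:H}
Let $H$ be as in \eqref{eq:H}.

(a) For $z\in\mathcal T$ we have $|\varphi(z)|\le2\varphi(\re z)$ and $\frac12H(\re z)\le|H(z)|\le2H(\re z)$. In particular, $\ln H$ is holomorphic on $\mathcal T$.

(b) The derivatives of $\ln H$ of order $k=2,3,4$ are bounded by $C$ on $\mathcal T$. For $k=3,4$ they are bounded at $z$ by $C(\tr\Cov\mu_{\re z})^{k/2}$.

(c) If $P_{ij}\le0$ for all $i\ne j$, then $\partial_i\partial_j\ln H\ge0$ on $\R^d$ for $i\ne j$. If in addition $\omega_i$ and $\omega_j$ are unit masses, then $\partial_i\partial_j\ln H\ge-P_{ij}$.
\end{lemma}

\begin{proof}
We have $\varphi(x+iu)=\varphi(x)\exp(u^\top Pu/2-iu^\top Px)$. If $\bar y$ is the mean of $\mu_x$ and $x+iu\in\mathcal T$, then
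\[
\Big|\int e^{-iu^\top P(y-\bar y)}\mu_x(\dd y)-1\Big|\le\tfrac12u^\top Pu\le\tfrac12 .
\]
This gives (a). Apart from the term $-P$, the derivatives in (b) are cumulants of $-P(y-\bar y)$ under the normalised complex measure $e^{-iu^\top P(y-\bar y)}\mu_x(\dd y)$. Its moments are at most twice the absolute central moments of $\mu_x$, which gives (b).

For (c), substitute $g_k=x_k+y_k$ whenever $\omega_k$ is not a unit mass. The integrand is then MTP$_2$ in $(x,g)$, because $\theta_\eps$ is log-concave. In the second case it remains so after division by $\exp(-P_{ij}x_ix_j)$.
\end{proof}

\section{Gamma Factorisation and Necessary Conditions}

\subsection{The Gamma factor}

For $\alpha>0$ let $\eta(\alpha)$ be a random variable whose density is proportional to $e^{\alpha y}\theta_\eps(y)$. This density is log-concave. For $\eps>0$ the variable $e^{\eta(\alpha)/\eps}$ has the Gamma distribution with shape $\eps\alpha$ and rate one. For $\eps=0$ the variable $-\eta(\alpha)$ is exponential with rate $\alpha$. The variance of $\eta(\alpha)$ is $v_\eps(\alpha)$ and its third cumulant is $-\kappa_\eps(\alpha)$, where
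\begin{equation}\label{eq:vk}
v_\eps(\alpha)=\sum_{k\ge0}\frac1{(\alpha+k/\eps)^2}\asymp\frac1{\alpha^2}+\frac\eps\alpha,\qquad
\kappa_\eps(\alpha)=\sum_{k\ge0}\frac2{(\alpha+k/\eps)^3}\asymp\frac1{\alpha^3}+\frac\eps{\alpha^2}.
\end{equation}
For $\eps=0$ only the term $k=0$ is kept.

Put $t_\eps(\alpha)=\eps\ln\max(1,\eps\alpha)$ for $\alpha\in\R$. The digamma function $\psi$ satisfies $|\psi(r)-\ln\max(1,r)|\le C/r$ for $r>0$. Moreover $\E\eta(\alpha)=\eps\psi(\eps\alpha)$, or $-1/\alpha$ if $\eps=0$, and its derivative in $\alpha$ is $v_\eps(\alpha)$. Therefore, for $k\le5$ and $\alpha/2\le\alpha'\le2\alpha$,
\begin{equation}\label{eq:mom}
\E|\eta(\alpha)-t_\eps(\alpha)|^k\le Cv_\eps(\alpha)^{k/2},\qquad
\E|\eta(\alpha')-t_\eps(\alpha)|^2\le C(\alpha^{-1}+\eps)^2 .
\end{equation}

For $\alpha\in(0,\infty)^d$ let $\eta(\alpha)$ have independent coordinates $\eta(\alpha_j)$. For $\eps>0$ the vector $e^{\eta(\alpha)/\eps}$ then has the multivariate Gamma distribution of \cite{PAS12} whose spherical measure gives mass $\eps\alpha_j$ to the $j$-th axis.

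\begin{lemma}\label{le:gamma}
Let $\eps\ge0$ and $\alpha\in(0,\infty)^d$.

(a) Let $H=F_\eps$ and $\alpha=-P(x+t)$, where $x,t\in\R^d$. Then the law of $y-t$ under $\mu_x$ is the law of $\eta(\alpha)-t$ reweighted by the function $y\mapsto e^{-y^\top Py/2}$.

(b) $F_\eps(x)$ is a constant multiple of $e^{\alpha^\top x}\,\E\varphi(x+\Sigma\alpha+\eta(\alpha))$.
\end{lemma}

\begin{proof}
For (a) use $\varphi(x+y)=\varphi(x+t)\exp\{\alpha^\top(y-t)-(y-t)^\top P(y-t)/2\}$. For (b) note that $\varphi(x+y)$ is a constant multiple of $e^{\alpha^\top(x+y)}\varphi(x+y+\Sigma\alpha)$.
\end{proof}

Part (a) remains valid if some of the $\omega_j$ are unit masses. For those $j$ one takes $t_j=\eta_j=0$, and the sign of $\alpha_j$ does not matter.

\subsection{The restriction on the dimension}

\begin{theorem}\label{th:nec}
If $F_\eps$ satisfies \eqref{eq:max} for some $\eps\ge0$, then $P$ is admissible. In particular, $P$ is admissible if $G$ is max-infinitely divisible or if $e^G$ is infinitely divisible.
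\end{theorem}

\begin{proof}
Let $\xi=\eta(\alpha)-\E\eta(\alpha)$ and
\[
\Psi(a)=\ln\E\exp\big(a^\top\xi-\tfrac12\xi^\top P\xi\big),\qquad \Lambda(x)=-\tfrac12x^\top Px+\Psi(-Px).
\]
Up to a constant, $\Lambda(x)=\ln\E\varphi(x+\xi)$. By Lemma \ref{le:gamma}(b), $\Lambda$ differs from a translate of $\ln F_\eps$ by an affine function. Hence
\begin{equation}\label{eq:Lam}
\partial_I\Lambda\ge0\quad\text{on }\R^d\text{ for }|I|\ge2 .
\end{equation}
As $\alpha_j\to\infty$ we have $\xi_j\to0$ in probability, and all derivatives of $\varphi$ are bounded. So \eqref{eq:Lam} still holds when any of the $\xi_j$ are replaced by zero. Replacing all of them gives $P_{ij}\le0$ for $i\ne j$.

Next keep only $\xi_i$, so that $\Psi(a)=\Psi_i(a_i)$. We have $\Psi_i''>0$, and $\Psi_i(a)\le\ln\E e^{a\xi_i}=O(a\ln a)$ as $a\to+\infty$. Thus $\Psi_i''$ cannot be non-decreasing, and
\begin{equation}\label{eq:neg}
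\Psi_i'''(a)<0\quad\text{for some }a\in\R .
\end{equation}
If $i$ had three distinct neighbours $j,k,l$ in the graph of $P$, then
\[
\partial_j\partial_k\partial_l\Lambda(x)=|P_{ij}P_{ik}P_{il}|\,\Psi_i'''(-(Px)_i)
\]
would take a negative value. So all degrees are at most two.

A component with four or more vertices would therefore contain a path, say $1,2,3,4$, with $P_{13}=P_{24}=0$. Keep only $\xi_2$ and $\xi_3$, and put $p=-P_{23}>0$. Then $e^{\Psi(a)}=\E f_a(\xi_3)$, where
\[
f_a(y)=\exp\big\{a_3y-\tfrac12P_{33}y^2+\Psi_2(a_2+py)\big\}.
\]
The function $f_a$ is the expectation over $\xi_2$ of a Gaussian function of $(\xi_2,y)$. So for fixed $a$, every derivative of $f_a(y)$ in $(a,y)$ is bounded in $y$. Fix $\alpha_2$ and let $\alpha_3\to\infty$. With $v=v_\eps(\alpha_3)\to0$ we have $\E|\xi_3|^3=O(v^{3/2})$, and Taylor's formula gives
\[
\Psi(a)=\Psi_2(a_2)+\frac v2\Big\{\big(a_3+p\Psi_2'(a_2)\big)^2-P_{33}+p^2\Psi_2''(a_2)\Big\}+O(v^{3/2}).
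\]
Taylor's formula applies equally to the $a$-derivatives of $f_a$, so this expansion may be differentiated in $a$. On functions of $(a_2,a_3)$, where $a=-Px$, we have
\[
\partial_1=-P_{12}\partial_{a_2},\qquad \partial_4=-P_{34}\partial_{a_3},\qquad \partial_3=p\,\partial_{a_2}-P_{33}\partial_{a_3}.
\]
Consequently
\[
\partial_1\partial_3\partial_4\Lambda=v\,P_{12}P_{34}\,p^2\,\Psi_2'''(a_2)+O(v^{3/2}).
\]
In view of \eqref{eq:neg}, this contradicts \eqref{eq:Lam}. Hence $P$ is admissible. The last assertion follows from \eqref{eq:imply}.
\end{proof}

\section{Max-infinitely Divisible Gaussian Distributions}

\subsection{Characterisation}

For $d=3$ we write $w_\eps=\partial_1\partial_2\partial_3\ln F_\eps$. To find its sign we differentiate a Langevin diffusion with respect to a parameter. At first order this is the familiar dynamical form of the Helffer--Sj\"ostrand covariance representation \cite{HS94}. We need the second order.

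\begin{theorem}\label{th:max}
A non-singular Gaussian vector $G$ is max-infinitely divisible if and only if $P$ is admissible. In that case $F_\eps$ satisfies \eqref{eq:max} for every $\eps\ge0$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{th:nec}. For sufficiency we may assume $d\le3$, since $F_\eps$ factorises over the components. The case $|I|=2$ of \eqref{eq:max} is Lemma \ref{le:H}(c). The derivatives of $F_\eps$ converge to those of $F_0$ as $\eps\to0$. It therefore remains to prove $w_\eps\ge0$ for $d=3$ and $\eps>0$.

Let $V(y)=e^{y/\eps}$, let $W$ be a Brownian motion in $\R^3$, and let $Y$ solve
\[
\dd Y_t=-\{P(x+Y_t)+V'(Y_t)\}\,\dd t+\sqrt2\,\dd W_t,\qquad Y_0=0 .
\]
The drift is minus the gradient of a smooth strongly convex function. Hence the solution is global and has invariant law $\mu_x$, and two solutions driven by the same $W$ approach each other exponentially fast. By \eqref{eq:der},
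\begin{equation}\label{eq:erg}
\partial_1\ln F_\eps(x)+(Px)_1=\lim_{T\to\infty}\frac1T\,\E\,q_T(x),\qquad q_T(x)=-\int_0^T(PY_t)_1\,\dd t .
\end{equation}

Fix a path of $W$. The equation is then an ordinary integral equation, and $Y$ is smooth in $x$. Let $D_t=\operatorname{diag}V''(Y_t)$ and define $U(t,s)$, for $t\ge s$, by
\[
\partial_tU(t,s)=-(P+D_t)U(t,s),\qquad U(s,s)=\mathrm I_3 .
\]
Then also $\partial_sU(t,s)=U(t,s)(P+D_s)$. The entries of $U$ are non-negative, because the off-diagonal entries of $-(P+D_t)$ are. For the same reason $\Sigma=\int_0^\infty e^{-tP}\dd t$ has non-negative entries. Consider the matrices
\begin{align*}
M(s)&=\int_0^sU(s,r)P\,\dd r=\mathrm I_3-U(s,0)-\int_0^sU(s,r)D_r\,\dd r,\\
N(s)&=\int_s^TPU(t,s)\,\dd t=\mathrm I_3-U(T,s)-\int_s^TD_tU(t,s)\,\dd t .
\end{align*}
The expressions on the right show that their off-diagonal entries are non-positive. The expressions in the middle show that $M(s)\Sigma$ and $\Sigma N(s)$ have non-negative entries. Looking at the diagonals of these products, we see that the diagonal entries of $M(s)$ and $N(s)$ are non-negative.

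Differentiating the equation for $Y$ once gives $\partial_jY_{s,i}=-M_{ij}(s)$. Differentiating it twice gives
\[
\partial_2\partial_3Y_{t,k}=-\sum_{i=1}^3\int_0^tU_{ki}(t,s)V'''(Y_{s,i})M_{i2}(s)M_{i3}(s)\,\dd s .
\]
Hence
\begin{equation}\label{eq:three}
\partial_2\partial_3q_T(x)=\sum_{i=1}^3\int_0^TV'''(Y_{s,i})\,N_{1i}(s)M_{i2}(s)M_{i3}(s)\,\dd s .
\end{equation}
For each $i\in\{1,2,3\}$, exactly one of the three matrix entries in \eqref{eq:three} is diagonal. Their product is therefore non-negative, and so is $V'''$. Thus $q_T$ has non-negative mixed second differences in $(x_2,x_3)$. By \eqref{eq:erg} the same holds for $\partial_1\ln F_\eps$, that is, $w_\eps\ge0$.
\end{proof}

\begin{remark}
Formula \eqref{eq:three} shows where dimension three enters. A fourth coordinate $i$ would contribute a product of three off-diagonal entries, which has the opposite sign.
\end{remark}

\subsection{Strict positivity}

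In this subsection $d=3$ and $P_{ij}<0$ for all $i\ne j$. Then $p_i:=P_{i1}P_{i2}P_{i3}>0$ for each $i$. For non-empty $B\subseteq\{1,2,3\}$, let $H_B$ be the function \eqref{eq:H} in which $\omega_j=\theta_0(y)\dd y$ for $j\in B$ and $\omega_j$ is the unit mass otherwise. Put $w^B=\partial_1\partial_2\partial_3\ln H_B$.

\begin{lemma}\label{le:asym}
Consider a sequence of pairs $(\eps,\alpha)\in[0,\infty)\times\R^3$ with $\eps\to0$. Let $t=t_\eps(\alpha)$ and $x=-\Sigma\alpha-t$.

(a) Suppose that $\alpha_j$ has a finite limit for $j\in B$ and tends to $+\infty$ for $j\notin B$. Then $w_\eps(x)\to w^B(x')$ for any $x'$ with $-(Px')_j=\lim\alpha_j$, $j\in B$.

(b) If $a=\min_j\alpha_j\to\infty$, then
\[
w_\eps(x)=\sum_{i=1}^3p_i\,\kappa_\eps(\alpha_i)+O\big(v_\eps(a)^{5/2}\big).
\]
For $\eps=0$ the same formula holds for $w^B(x)$, with the sum restricted to $i\in B$.
\end{lemma}

\begin{proof}
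Recall that $w_\eps(x)$ is the joint cumulant of the three coordinates of $-P(y-t)$ under $\mu_x$.

(a) Eventually $t_j=0$ for $j\in B$. As in Lemma \ref{le:gamma}(a), the law of $y-t$ then has a density proportional to
\[
e^{-y^\top Py/2}\prod_{j\in B}e^{\alpha_jy_j}\theta_\eps(y_j)
\]
with respect to the product of Lebesgue measure in the coordinates $j\in B$ and the laws of $\eta(\alpha_j)-t_j$ in the others. The latter variables tend to zero by \eqref{eq:mom}. By dominated convergence, all moments converge to those of the measure $\mu_{x'}$ belonging to $H_B$.

(b) Write $v=v_\eps(a)$. The weight in Lemma \ref{le:gamma}(a) is $1+O(|y|^2)$. By \eqref{eq:mom}, a moment of order $k\le3$ is $O(v^{k/2})$, and the reweighting changes it by $O(v^{k/2+1})$. So the third cumulants are those of the independent variables $\eta(\alpha_j)$, up to $O(v^{5/2})$. For $w^B$ take $\eta_j=0$ outside $B$.
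\end{proof}

We use the following case of Bony's strong maximum principle \cite{Bo69}. Let $\mathcal L$ be a linear differential operator on $\Omega\times\R^3$, with $\Omega$ open. Assume that its coefficients are smooth, that it is elliptic of second order in $x\in\R^3$, that the variables in $\Omega$ occur only in first order derivatives, and that the zero order coefficient is non-positive. If $w\ge0$, $\mathcal Lw=0$ and $w(\sigma,x)=0$ at one point, then $w(\sigma,\cdot)\equiv0$.

\begin{proposition}\label{pr:strict}
For every non-empty $B$ we have $w^B>0$ on $\R^3$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:max} and Lemma \ref{le:asym}(a), $w^B\ge0$. By Lemma \ref{le:asym}(b), $w^B$ is not identically zero. Both statements hold for every $\Sigma$ in the open set $\Omega$ of positive definite matrices whose inverse has negative off-diagonal entries. We regard $\ell=\ln H_B$ and $w=w^B$ as functions of $(\Sigma,x)\in\Omega\times\R^3$, and denote $x$-derivatives by subscripts.

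First, $\nabla^2\ell$ is negative definite. It is negative semi-definite by \eqref{eq:der}. Suppose that $b^\top\nabla^2\ell(x)b=0$ with $b\neq0$. Then $f(y)=b^\top P(y-\bar y)$ gives equality in the Brascamp--Lieb inequality for $\mu_x$. The first variation yields $\int fg\,\dd\mu_x=\int b^\top\nabla g\,\dd\mu_x$ for all test functions $g$. Hence the measure $\exp\{f^2/(2b^\top Pb)\}\mu_x$ is invariant under translations along $b$. This is impossible, since it is carried by $(-\infty,0]^3$.

For a symmetric matrix $S$, let $\partial_S$ be the derivative with respect to $\Sigma$ in the direction $S$. The heat equation for $\varphi$ gives $\partial_S\ell=\frac12\sum_{k,l}S_{kl}(\ell_{kl}+\ell_k\ell_l)$. Applying $\partial_1\partial_2\partial_3$ we get
\[
\partial_Sw=\sum_{k,l}S_{kl}\Big(\tfrac12w_{kl}+\ell_kw_l+\ell_{k1}\ell_{l23}+\ell_{k2}\ell_{l13}+\ell_{k3}\ell_{l12}\Big).
\]
At each point choose $S=-(\nabla^2\ell)^{-1}$, which is smooth and positive definite. Each of the last three terms then sums to $-w$, so that
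\[
\sum_{k,l}S_{kl}\big(\tfrac12w_{kl}+\ell_kw_l\big)-\partial_Sw-3w=0 .
\]
By the maximum principle, a zero of $w$ would force $w(\Sigma,\cdot)\equiv0$, which we have excluded.
\end{proof}

\section{Infinitely Divisible Lognormal Distributions}

In the first three subsections $d=3$, $P_{ij}<0$ for all $i\ne j$, and $0<\pi\eps\le\delta/2$.

\subsection{The L\'evy density}

Let $\mathcal C_r$ be the Hankel contour that comes in along $\arg\sigma=-\pi$, follows the circle $|\sigma|=r$ anticlockwise, and leaves along $\arg\sigma=\pi$. Let $e_j$ be the $j$-th unit vector. For a holomorphic function $f$ of polynomial growth on $\mathcal T$, put
\begin{equation}\label{eq:T}
T_jf(x)=\frac1{2\pi i}\int_{\mathcal C_r}e^\sigma\,\partial_jf(x-\eps e_j\ln\sigma)\frac{\dd\sigma}\sigma,\qquad T_I=\prod_{j\in I}T_j .
\end{equation}
This does not depend on $r>0$. Integrating by parts and letting $r\to0$, we obtain
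\begin{equation}\label{eq:Delta}
T_jf(x)=\int_0^\infty e^{-\rho}\Delta_jf(x-\eps e_j\ln\rho)\,\dd\rho,\qquad
\Delta_jf(x)=\frac{f(x+i\pi\eps e_j)-f(x-i\pi\eps e_j)}{2\pi i\eps}.
\end{equation}
Note that $\Delta_If=\prod_{j\in I}\Delta_jf$ is an average of values of $\partial_If$.

The operators $T_I$ invert the Laplace transform. Suppose that $\partial_If$ is bounded on the tube of half-width $\pi\eps$. Then
\[
g(s)=(-1)^{|I|}\prod_{j\in I}\frac{\partial}{\partial s_j}\,f(-\eps\ln s)
\]
is $O(\prod_{j\in I}|s_j|^{-1})$ for $|\arg s_j|\le\pi$. By Fubini's theorem and Cauchy's formula, $g$ is the Laplace transform, in the variables $j\in I$, of the bounded continuous function
\begin{equation}\label{eq:inv}
\xi\mapsto(2\pi i)^{-|I|}\int_{\mathcal C_r^I}e^{s^\top\xi}g(s)\,\dd s=\eps^{|I|}\,T_If(\eps\ln\xi).
\end{equation}
Accordingly, the candidate for the L\'evy density of $e^{G/\eps}$, in the coordinates $x=\eps\ln\xi$, is
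\[
n_\eps=T_1T_2T_3\ln F_\eps .
\]

\begin{lemma}\label{le:crit}
If $n_\eps\ge0$ on $\R^3$, then $X=e^{G/\eps}$ is infinitely divisible.
\end{lemma}

\begin{proof}
Let $f=-\partial_1\ln L_\eps>0$. By Lemma \ref{le:H}(b) and \eqref{eq:inv}, $\partial_2\partial_3f$ is completely monotone. The function $f$ decreases in $s_1$ by the convexity of $\ln L_\eps$, and in $s_2,s_3$ by Lemma \ref{le:H}(c). With $\beta=\Sigma_{12}/\Sigma_{22}>0$, it follows that
\[
f(s)\le f(0,s_2,0)=\mathrm{const}\cdot\frac{\E X_2^\beta e^{-s_2X_2}}{\E e^{-s_2X_2}}\longrightarrow0\qquad(s_2\to\infty).
\]
The same holds as $s_3\to\infty$. Hence $f(s)=\int_0^\infty\int_0^\infty\partial_2\partial_3f(s_1,s_2+u,s_3+v)\,\dd u\,\dd v$ is completely monotone. The other two derivatives of $\ln L_\eps$ are treated alike.
\end{proof}

The function $t_\eps$ has Lipschitz constant $\eps^2$. So for small $\eps$ every $x\in\R^3$ determines a unique $\alpha\in\R^3$ such that
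\begin{equation}\label{eq:alpha}
\alpha=-P(x+t),\qquad t=t_\eps(\alpha).
\end{equation}
In the next two subsections we consider a sequence of pairs $(\eps,x)$ with $\eps\to0$, along which each $\alpha_j$ converges in $[-\infty,\infty]$. The index of the sequence is suppressed, and all statements are meant for its late terms.

\subsection{Small and moderate jumps}

\begin{proposition}\label{pr:small}
If no $\alpha_j$ tends to $-\infty$, then eventually $n_\eps(x)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:T}, $n_\eps(x)$ is the integral of $w_\eps(x-\eps\ln\sigma)$ against the complex measure $\prod_je^{\sigma_j}\dd\sigma_j/(2\pi i\sigma_j)$ on $\mathcal C_1^3$, which has total mass one. Since $\nabla w_\eps$ is bounded on $\mathcal T$, we have $n_\eps(x)=w_\eps(x)+O(\eps)$. If some $\alpha_j$ has a finite limit, Lemma \ref{le:asym}(a) and Proposition \ref{pr:strict} show that this has a positive limit.

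Suppose now that $a=\min_j\alpha_j\to\infty$, and write $v=v_\eps(a)$ and $\kappa=\kappa_\eps(a)$. By \eqref{eq:vk}, $v^2=o(\kappa)$. So Lemma \ref{le:asym}(b) gives $w_\eps(x)\ge c\kappa$.

If $\zeta$ is real and $|\zeta|\le ca$, then $\alpha'=\alpha-P\zeta$ lies between $\alpha/2$ and $2\alpha$. By Lemma \ref{le:gamma}(a), $\mu_{x+\zeta}$ is a translate of the law of $\eta(\alpha')-t$, reweighted by a function that is at most one. The mean of this weight tends to one by \eqref{eq:mom}. Hence $\tr\Cov\mu_{x+\zeta}\le Cv$, and Lemma \ref{le:H}(b) gives $|\nabla w_\eps(x+\zeta)|\le Cv^2$ for $\zeta\in\mathcal T$ with $|\re\zeta|\le ca$. For the other $\zeta\in\mathcal T$ we use $|w_\eps|\le C\le C|\zeta|^4/a^4$ and $a^{-4}\le v^2$. Together,
\[
|w_\eps(x+\zeta)-w_\eps(x)|\le Cv^2(1+|\zeta|^4),\qquad\zeta\in\mathcal T .
\]
Thus $n_\eps(x)=w_\eps(x)+O(v^2)\ge c\kappa-o(\kappa)>0$.
\end{proof}

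\subsection{Large jumps}

When some $\alpha_j\to-\infty$, the values $n_\eps(x)$ and $w_\eps(x)$ need not be comparable. We show instead that, in the coordinates which are large, the L\'evy density is close to a probability density. This is a local and multivariate form of the single large jump principle for subexponential distributions \cite{EGV79}.

\begin{proposition}\label{pr:large}
If $A=\max_j(-\alpha_j)\to\infty$, then eventually $n_\eps(x)>0$.
\end{proposition}

\begin{proof}
Let $K=\{k:\alpha_k>\sqrt A\}$, and let $J$ be its complement, which is not empty. By splitting the sequence we may assume that $J$ and $K$ are fixed. For $j\in J$ we have $|\alpha_j|\le A$ and $t_j=O(\ln A)$. We write points as $(u,z)\in\mathbb C^J\times\mathbb C^K$. The letter $\lambda$ stands for quantities that tend to $\infty$ along the sequence and depend on nothing else.

Let $D(u,z)$ be the function \eqref{eq:H} with unit masses on $J$ and $\theta_\eps(y)\dd y$ on $K$. Put
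\[
Z(z)=\int_{\R^J}D(u,z)\,\dd u,\qquad R=D/Z,\qquad h=\ln R .
\]
The function $Z$ is also of the form \eqref{eq:H}, with Lebesgue measure on $J$. So the second derivatives of $h$ are bounded on $\mathcal T$. By \eqref{eq:inv} and uniqueness of the Laplace transform,
\begin{equation}\label{eq:TD}
T_JF_\eps=D .
\end{equation}

For real $z$, $R(\cdot,z)$ is a probability density on $\R^J$. The matrix $-\nabla_u^2h$ has its eigenvalues in $[c,C]$. The lower bound follows from Pr\'ekopa's theorem, because $e^{c|u|^2}\varphi$ is log-concave. Its off-diagonal entries are at most $-c$ by Lemma \ref{le:H}(c). If $m(z)$ is the mode of $R(\cdot,z)$, then
\begin{equation}\label{eq:gauss}
ce^{-C|u-m(z)|^2}\le R(u,z)\le Ce^{-c|u-m(z)|^2}.
\end{equation}

\smallskip\noindent\emph{Step 1: the gradient of $h$.}
There is a $c_1>0$ such that
\begin{equation}\label{eq:grad}
\nabla\ln D(x+\zeta)=\alpha-P\zeta+O(\ln A)\qquad\text{for real }\zeta\text{ with }|\zeta|\le c_1\sqrt A .
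\end{equation}
Indeed, apply Lemma \ref{le:gamma}(a) to $D$ at $x+\zeta$, with the shift $(0,t_K)$. The Gamma parameters on $K$ are $\alpha_k-(P\zeta)_k+O(\ln A)$, and these lie in $[\alpha_k/2,2\alpha_k]$. By \eqref{eq:mom} the mean of $\mu_{x+\zeta}$ is $(0,t_K)+o(1)=t+O(\ln A)$. Now \eqref{eq:der} and \eqref{eq:alpha} give \eqref{eq:grad}.

Let $\mathcal Z=\{z\in\R^K:z\le x_K+1\}$. By Lemma \ref{le:H}(c), $\nabla_uh$ increases with $z$. Hence, by \eqref{eq:grad}, for all $z\in\mathcal Z$,
\begin{equation}\label{eq:slope}
\max_{j\in J}\partial_jh(x_J,z)\le2\sqrt A,\qquad\min_{j\in J}\partial_jh(x_J,z)\le-A/2 .
\end{equation}
We have $-\nabla_uh(x_J,z)=S(x_J-m(z))$, where $S$ is an average of matrices $-\nabla^2_uh$. The Neumann series of $S^{-1}$ about a large multiple of the identity shows that all entries of $S^{-1}$ lie in $[c,C]$. Therefore, for $z\in\mathcal Z$,
\begin{equation}\label{eq:far}
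x_j-m_j(z)\ge c_2A\quad(j\in J),\qquad|x_J-m(z)|\le C(A+|z-x_K|),
\end{equation}
with a constant $c_2>0$.

Let $b(z)=\nabla_zh(x_J,z)$. Since $\nabla\ln Z(z)=\int\nabla_z\ln D(u,z)R(u,z)\,\dd u$ and $\nabla\ln D$ is Lipschitz, \eqref{eq:gauss} gives
\[
b(z)=\nabla_z\ln D(x_J,z)-\nabla_z\ln D(m(z),z)+O(1).
\]
Let $z$ lie in the cube $x_K-\ln A\le z\le x_K$. The function $\nabla_z\ln D$ increases with $u$, and $m(z)\le x_J-\frac12c_1\sqrt A$ by \eqref{eq:far}. Apply \eqref{eq:grad} at $u=x_J$ and at $u=x_J-\frac12c_1\sqrt A$, and recall that $P_{kj}<0$. This yields the lower bound in
\begin{equation}\label{eq:b}
c\sqrt A\le b_k(z)\le CA,\qquad k\in K .
\end{equation}
The upper bound follows from \eqref{eq:far}.

\smallskip\noindent\emph{Step 2: inversion in the coordinates $J$.}
Put $\Xi(z)=T_J\ln F_\eps(x_J,z)$. We claim that, for $\re z\in\mathcal Z$ and $\max_k|\im z_k|\le\delta$,
\begin{equation}\label{eq:jump}
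|\Xi(z)-R(x_J,z)|\le e^{-\lambda A}R(x_J,\re z)+C(1+|z-x_K|)\exp(-e^A/2).
\end{equation}
Let $g=1-F_\eps/Z$. The operator $T_J$ annihilates functions of $z$ alone. So by \eqref{eq:TD} and \eqref{eq:Delta},
\begin{equation}\label{eq:err}
\Xi(z)-R(x_J,z)=\int_{(0,\infty)^J}e^{-\sum\rho_j}\,\Delta_J\{\ln(1-g)+g\}(x_J-\eps\ln\rho,z)\,\dd\rho,
\end{equation}
where $\ln(1-g)$ means $\ln F_\eps-\ln Z$. We need three estimates.

(i) By \eqref{eq:F} and Lemma \ref{le:H}(a), for $(u,z)\in\mathcal T$,
\[
|g(u,z)|\le4\int_{\R^J}R(y,\re z)\Big(1-\prod_{j\in J}\theta_\eps(y_j-\re u_j)\Big)\dd y\le4 .
\]
Suppose that $\re u\ge x_J-\eps A-1$. Use $1-\theta_\eps(y)\le\min(1,e^{y/\eps})$, split the integral at $y_j=m_j(\re z)+c_2A/2$, and apply \eqref{eq:gauss} and \eqref{eq:far}. This gives
\[
|g(u,z)|\le Ce^{-cA^2}+Ce^{-cA/\eps}\le e^{-\lambda A}.
\]
On this connected region, $\ln(1-g)$ is therefore given by its power series.

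(ii) For non-empty $I\subseteq J$ let $Q_I=\sup\{R(y,\re z):y\in\R^J,\ y_I\ge x_I\}$. Let $\re u=x_J-\eps\ln\rho$, with $u_I$ real and $|\im u_j|\le\pi\eps$ for the other $j$. Then
\[
|\Delta_Ig(u,z)|\le CQ_I\prod_{j\in I}(e^{\rho_j}+|\ln\rho_j|).
\]
To see this, let $f$ be a Gaussian function of one variable. Since $\theta_\eps(y\pm i\pi\eps)=\exp(e^{y/\eps})$, the substitution $\sigma=e^{y/\eps}$ and Cauchy's theorem give
\[
\Delta\Big\{\int f(\cdot+y)\theta_\eps(y)\,\dd y\Big\}(u)=\frac1{2\pi i}\int_{\mathcal C_r}f(u+\eps\ln\sigma)\,e^\sigma\frac{\dd\sigma}\sigma\qquad\text{for every }r>0 .
\]
Apply this to \eqref{eq:F} in each coordinate $j\in I$, with $r=\rho_j$. On that contour $\re(u_j+\eps\ln\sigma)\ge x_j$, and $\int|e^\sigma\dd\sigma/\sigma|\le C(e^{\rho_j}+|\ln\rho_j|)$. In the coordinates $J\setminus I$ bound $\theta_\eps$ by one. After using Lemma \ref{le:H}(a), what remains is the $I$-marginal density of $R(\cdot,\re z)$ at a point $y_I\ge x_I$. This is at most $CQ_I$ by the strong concavity of $h$.

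(iii) For disjoint non-empty $I,I'\subseteq J$,
\[
Q_IQ_{I'}\le Ce^{-cA^2}Q_{I\cup I'},\qquad\text{and}\qquad Q_J\le e^{CA}R(x_J,\re z).
\]
We drop the argument $\re z$. The second inequality holds because, by \eqref{eq:slope},
\[
h(x_J+y)\le h(x_J)+2\sqrt A\sum_{j\in J}y_j-c|y|^2\qquad\text{for }y\ge0 .
\]
For the first, take $y,y'$ with $y_I\ge x_I$ and $y'_{I'}\ge x_{I'}$, and choose $i\in I$ and $j\in I'$. By Lemma \ref{le:H}(c),
\[
h(y)+h(y')\le h(y\vee y')+h(y\wedge y')-c\,(y_i-y_i')^+(y_j'-y_j)^+ .
\]
Here $h(y\vee y')\le\ln Q_{I\cup I'}$. If $y_i'\ge x_i-c_2A/2$ or $y_j\ge x_j-c_2A/2$, then $h(y\wedge y')\le C-cA^2$ by \eqref{eq:gauss} and \eqref{eq:far}. Otherwise the last term is at most $-cA^2$, while $h(y\wedge y')\le C$. This proves (iii).

Now consider the part of \eqref{eq:err} where all $\rho_j\le e^A$. There $\ln(1-g)+g=-\sum_{k\ge2}g^k/k$. By the product rule for differences, $\Delta_J(g^k)$ is a sum of $k^{|J|}$ products, in each of which every $\Delta_j$ acts on one of the $k$ factors. In such a product, either all differences act on the same factor, and the other $k-1$ factors are small by (i), or $J$ is split into at least two blocks, and (iii) gives a factor $Ce^{-cA^2}$. In both cases at least $k-3$ factors are small, so the series can be summed. With (ii) we obtain
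\[
|\Delta_J\{\ln(1-g)+g\}|\le C\big(e^{-\lambda A}+e^{-cA^2}\big)Q_J\prod_{j\in J}(e^{\rho_j}+|\ln\rho_j|).
\]
Integration against $e^{-\sum\rho_j}\dd\rho$ over $(0,e^A]^J$ costs a factor $Ce^{3A}$. By the bound on $Q_J$, this gives the first term in \eqref{eq:jump}.

On the remaining part of \eqref{eq:err}, $\Delta_Jg$ is bounded by (i) and Cauchy's estimate. If $|J|\ge2$, then $\Delta_J\ln F_\eps$ is bounded by Lemma \ref{le:H}(b). If $J=\{j\}$, then $\partial_j\ln F_\eps$ is Lipschitz on $\mathcal T$, and it is $O(1)$ at $x$ by (i) and Cauchy's estimate. So the integrand is at most $Ce^{-\sum\rho_j}(1+|\ln\rho|+|z-x_K|)$. This gives the second term and proves \eqref{eq:jump}.

\smallskip\noindent\emph{Step 3: inversion in the coordinates $K$.}
If $K$ is empty, then $R(x)\ge e^{-CA^2}$ by \eqref{eq:gauss} and \eqref{eq:far}, and \eqref{eq:jump} gives $n_\eps(x)=R(x)(1+o(1))>0$.

Otherwise $n_\eps(x)=T_K\Xi(x_K)$, and we use a saddle point. By \eqref{eq:b}, the map $z\mapsto x_K-\eps\ln(1+\eps b(z))$ sends the cube of Step 1 into itself, so it has a fixed point $z^\circ$. Write
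\[
b=b(z^\circ),\qquad r=1+\eps b,\qquad R^\circ=R(x_J,z^\circ)\ge e^{-CA^2}.
\]
In \eqref{eq:T} use the contours $\mathcal C_{r_k}$. The argument of $\partial_K\Xi$ is then $z^\circ+\zeta$, where $\zeta_k=-\eps\ln(\sigma_k/r_k)$. Thus $\re\zeta\le0$ and $|\im\zeta_k|\le\delta/2$.

Since $h$ has bounded second derivatives and $|K|\le2$, \eqref{eq:b} gives
\[
\partial_KR(x_J,z^\circ+\zeta)=R^\circ e^{b^\top\zeta+O(|\zeta|^2)}\Big(\prod_{k\in K}b_k\Big)\Big(1+O\Big(\frac{1+|\zeta|^2}{\sqrt A}\Big)\Big).
\]
Apply Cauchy's estimate to \eqref{eq:jump} on the polydisc of radius $\delta/2$ about $z^\circ+\zeta$. On this polydisc $R(x_J,\re z)\le R^\circ\exp(b^\top\re\zeta+CA+C|\zeta|^2)$, and the factor $e^{CA}$ is absorbed by $e^{-\lambda A}$. Hence, uniformly in $\zeta$,
\begin{equation}\label{eq:saddle}
\partial_K\Xi(z^\circ+\zeta)=R^\circ e^{b^\top\zeta}\Big(\prod_{k\in K}b_k\Big)\Big(1+O\big((|\zeta|+o(1))e^{C|\zeta|^2}\big)\Big)+O\big((A+|\zeta|)\exp(-e^A/2)\big).
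\end{equation}

Observe that $e^{b_k\zeta_k}=(\sigma_k/r_k)^{1-r_k}$. For a real number $r\ge1$, consider the complex measure
\[
(2\pi i)^{-1}e^\sigma(\sigma/r)^{1-r}\,\dd\sigma/\sigma\qquad\text{on }\mathcal C_r .
\]
By the formulae of Hankel and Stirling its total mass is $r^{r-1}/\Gamma(r)\asymp e^r/\sqrt r$. Its variation on the circle is $(2\pi)^{-1}\int_{-\pi}^\pi e^{r\cos\vartheta}\dd\vartheta\asymp e^r/\sqrt r$, and there $|\zeta_k|\le\pi\eps$. On the rays its density has modulus at most $e^{-|\sigma|}$, and $|\zeta_k|\le\eps(\pi+\ln|\sigma|)$. Integrating \eqref{eq:saddle}, and using $r_k\le CA$ for its last term, we find
\[
n_\eps(x)=R^\circ\prod_{k\in K}\frac{b_kr_k^{r_k-1}}{\Gamma(r_k)}\,(1+o(1))+O\big(\exp(CA-e^A/2)\big).
\]
The first term is at least $e^{-CA^2}$, so $n_\eps(x)>0$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:logn}
Let $G$ be a non-singular Gaussian vector in $\R^d$ with inverse covariance matrix $P$.

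(a) If $e^{\tau G}$ is infinitely divisible for some $\tau>0$, then $P$ is admissible.

(b) If $P$ is admissible and each component of its graph is a vertex, an edge or a triangle, then $e^{\tau G}$ is infinitely divisible for all sufficiently large $\tau$.

In particular, non-singular irreducible infinitely divisible lognormal distributions exist on $\R_+^d$ if and only if $d\le3$.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{th:nec}. For (b) it suffices to treat one component.

Consider a triangle. If the assertion failed, Lemma \ref{le:crit} would give a sequence of pairs $(\eps,x)$ with $\eps=1/\tau\to0$ and $n_\eps(x)<0$. Along a subsequence, each $\alpha_j$ in \eqref{eq:alpha} converges in $[-\infty,\infty]$. This contradicts Proposition \ref{pr:small} or Proposition \ref{pr:large}.

For an edge, put $G_3=\gamma(G_1+G_2)+G'$, where $G'$ is an independent standard Gaussian variable and $0<\gamma<\sqrt{-P_{12}}$. The inverse covariance matrix of $(G_1,G_2,G_3)$ has off-diagonal entries $P_{12}+\gamma^2$, $-\gamma$ and $-\gamma$. All are negative, so we can apply the case of a triangle and take a marginal. A single vertex is covered by Thorin's theorem.
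\end{proof}

\section{Singular Distributions and Further Examples}

\subsection{Singular covariance matrices}

Neither property is affected by deleting a coordinate of $G$ that is zero or that repeats another one. Max-infinite divisibility is also unaffected by deleting a positive multiple of another coordinate. The next result shows that no other degeneracy can occur. Together with Theorem \ref{th:max}, it characterises all max-infinitely divisible Gaussian distributions.

\begin{proposition}\label{pr:sing}
Let $G$ be a centred Gaussian vector with no zero coordinate. Its covariance matrix is non-singular in each of the following cases:

(a) $G$ is max-infinitely divisible and no two coordinates have correlation one;

(b) $e^G$ is infinitely divisible and no two coordinates are almost surely equal.
\end{proposition}

\begin{proof}
Let $S$ be the support of $G$, a linear subspace. Suppose that $\sum_ja_jy_j=0$ on $S$, with $a_i\ne0$ for some $i$.

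(a) Let $F$ be the distribution function of $G$. Then $S$ is the closure of the set of coordinatewise maxima of $2d$ points from the support of $F^{1/(2d)}$. Any such maximum is already attained by $d$ of the points. Hence $S$ is closed under maxima, and so under $y\mapsto(|y_j|)_j$. This excludes correlation $-1$, so no two coordinates are proportional. We can therefore choose $y,y'\in S$ such that the ratios $y_j/y_j'$ are finite and distinct. The function $r\mapsto\sum_ja_j|y_j+ry_j'|$ vanishes identically, yet it has a corner at $-y_i/y_i'$. This is a contradiction.

(b) Since $e^{G_i}$ is not constant, the support of the L\'evy measure contains a point $\xi\ge0$ with $\xi_i>0$. The support of an infinitely divisible law is mapped into itself by adding $\xi$. So for each $y\in S$ the function $r\mapsto\sum_ja_j\ln(e^{y_j}+r\xi_j)$ vanishes at $r=0,1,2,\dots$. Its derivative is rational and has infinitely many zeros, so it is zero. The pole at $-e^{y_i}/\xi_i$ must then be cancelled, that is, $y_i-y_j=\ln(\xi_i/\xi_j)$ for some $j\ne i$ with $\xi_j>0$. Thus $S$ is covered by finitely many affine hyperplanes of this form, and hence lies in one of them. Then $G_i=G_j$ almost surely, a contradiction.
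\end{proof}

\begin{corollary}
Let $(G_t)$ be a centred, mean square continuous Gaussian process on a connected topological space. The finite dimensional distributions of $(e^{G_t})$ are all infinitely divisible if and only if $G_s=G_t$ almost surely for all $s,t$.
\end{corollary}

\begin{proof}
Sufficiency is Thorin's theorem. Conversely, if the connected set $\{G_t\}\subset L^2$ is not a single point, it has a non-zero point, and this point is not isolated. Near it we find four distinct variables with positive covariances. If their exponentials were jointly infinitely divisible, their covariance matrix would be non-singular by Proposition \ref{pr:sing}(b). This contradicts Theorem \ref{th:nec}.
\end{proof}

\subsection{Examples}

\begin{example}
A non-singular trivariate Gaussian distribution with correlations $\rho_{ij}$ is max-infinitely divisible if and only if
\[
\rho_{12}\ge\rho_{13}\rho_{23},\qquad\rho_{13}\ge\rho_{12}\rho_{23},\qquad\rho_{23}\ge\rho_{12}\rho_{13}.
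\]
\end{example}

\begin{example}
Let $G$ have unit variances and a common correlation $\rho\in(0,1)$. All off-diagonal entries of $P$ are negative. For $d\le3$ the vector $G$ is max-infinitely divisible, and $e^{\tau G}$ is infinitely divisible for large $\tau$. For $d\ge4$ the vector $G$ is not max-infinitely divisible, and $e^{\tau G}$ is infinitely divisible for no $\tau>0$. For large $\tau$ all its trivariate marginals are nevertheless infinitely divisible.
\end{example}

\begin{example}
Brownian motion observed at $d$ distinct positive times has a path as its graph. Its $d$-dimensional distributions are therefore max-infinitely divisible exactly for $d\le3$. Geometric Brownian motion observed at four distinct positive times is never infinitely divisible.
\end{example}

\begin{remark}\label{rem:open}
a) The restriction to large $\tau$ in Theorem \ref{th:logn}(b) cannot be dropped. Take $d=2$, fix two different positive variances, and let the correlation tend to one. The limiting lognormal law is not infinitely divisible by Proposition \ref{pr:sing}(b). Hence neither are the laws with correlation close to one. We have not determined the exact set of $\tau$ for a given $P$.

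b) The only admissible block not covered by Theorem \ref{th:logn}(b) is the path with three vertices, which corresponds to a Markov chain. We leave this case open. It is a limit of triangles. So, within the non-singular correlation matrices of $G$, those that occur for infinitely divisible lognormal laws form a dense subset of those that occur for max-infinitely divisible Gaussian laws.

c) We do not know whether the trivariate laws in Theorem \ref{th:logn}(b) can belong to the class $GGC(\R_+^3)$ of \cite{PAS12}.
\end{remark}

\end{document}
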